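\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,enumitem,mathrsfs}
\usepackage[top=2cm,left=2cm,right=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cont}{\operatorname{Cont}}
\newcommand{\moa}{\operatorname{MOA}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ep}{\operatorname{End}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{A short proof of the topological characterization of generic maximal chains of generalized Wa\.zewski dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

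\begin{abstract}
Rosado Silva and Vejnar found four conditions that describe a comeager orbit in the space of maximal chains of subcontinua of a generalized Wa\.zewski dendrite. We give a short, self-contained proof of their theorem. The genericity of all four conditions comes from one principle, valid in every dendrite: an open condition that can be met by nested pairs of continua near a member of a generic chain is met by pairs from the chain itself. Uniqueness follows from a back-and-forth argument in which a finite tree is extended by subdividing an edge or attaching a leaf.
\end{abstract}

\section{Introduction}

A maximal chain of subcontinua of a continuum $X$ is a way of growing continuously from a single point, the root, to the whole of $X$. These chains form a compact space $\moa(X)$ on which the homeomorphism group of $X$ acts, and one can ask whether comeager many of them lie in one orbit. In 2024, while studying generically hereditarily equivalent continua, Rosado Silva and Vejnar \cite{RSV} showed that this happens for every generalized Wa\.zewski dendrite $W_M$, and they identified the orbit. We collect their conditions under one name.

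\begin{defi}\label{typical}
Let $\B$ be the set of branching points of $W_M$. We call $\C\in\moa(W_M)$ \textbf{typical} if:
\begin{enumerate}[label={(\roman*)}]
\item its root is an endpoint of $W_M$;
\item $K$ is nowhere dense in $L$ whenever $K\subsetneq L$ are members of $\C$;
\item $|\ep(K)\cap\B|\leq 1$ for each $K\in\C$;
\item it is \textbf{willful}: whenever $K\subsetneq L$ are members of $\C$ and $A\subseteq W_M$ is an arc with $\emptyset\neq K\cap A\neq A$, we have $K\cap A\subsetneq L\cap A$.
\end{enumerate}
\end{defi}

Their result \cite[Theorem 4.14]{RSV} says that typical chains form a comeager set and that any two of them differ by a homeomorphism of $W_M$. We reprove it in full as Theorem \ref{main}. It has the following immediate consequence, also from \cite{RSV}.

\begin{cor}
For every nonempty $M\subseteq\{3,4,\ldots,\omega\}$, one of the orbits of $\operatorname{Homeo}(W_M)$ in $\moa(W_M)$ is comeager.
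\end{cor}

The only earlier proof known to us is that of \cite{RSV}, where each condition receives its own argument. For each of (ii)--(iv), the exceptional chains are covered by countably many sets. These sets are shown to be closed, and are then shown to have empty interior by means of a specially built perturbation of a parametrized chain. In our proof chains are perturbed only once, in Lemma \ref{insertion}, and no exceptional set has to be described. The lemma yields a general principle, Proposition \ref{transfer}, which reduces each of (i)--(iv) to an observation about one or two subcontinua. This is the main simplification. For uniqueness, we first show that the hitting time function of a typical chain is a homeomorphism on every arc leaving the root. After that, a single rule chooses the new point at every step of the back-and-forth.

Several ingredients are borrowed. Hitting times, the enlargement of members of a chain by small continua, and the plan of matching branching points in the order in which they are hit all come from \cite{RSV}. Back-and-forth constructions on Wa\.zewski dendrites appear earlier in \cite{CD,DMW}. Lemma \ref{lifting} is a case of \cite[Proposition 2.4]{DMW}, for which we include a short proof. The use of boundaries of open sets in Proposition \ref{transfer} is the familiar argument for Fort's theorem on points of continuity of semicontinuous maps \cite{Fort}. Apart from the classical facts listed in Section 2, everything we use is proved here.

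The interest in generic chains comes from topological dynamics, where Uspenskij \cite{Usp} used spaces of maximal chains to study universal minimal flows. For the homeomorphism group of $W_M$, the universal minimal flow was studied by Kwiatkowska \cite{Kwi}. Many continua have no generic chain. Examples are closed manifolds of dimension at least three \cite{GTZ}, as well as the Menger curve and the compact surfaces other than the sphere and the projective plane \cite{BCV}.

\section{Preliminaries}

A continuum is a nonempty compact connected metrizable space, and a dendrite is a locally connected continuum with no simple closed curve. Let $X$ be a dendrite. We write $[p,q]$ for the unique arc from $p$ to $q$, with $[p,p]=\{p\}$, and $(p,q)=[p,q]\setminus\{p,q\}$. We use the following facts from \cite[Chapter X]{Nad} freely. Subcontinua of $X$ are dendrites, and a nonempty intersection of two of them is a continuum. The components of $X\setminus\{z\}$ are open and have $z$ in their closure, and $p,q$ lie in different components exactly when $z\in(p,q)$. The number of these components is the order $\ord(z)$. Points of order one are endpoints, and their set is $\ep(X)$. Points of order at least three are branching points, and there are countably many of them. Finally, for each subcontinuum $L$ and each $p\in X$ there is a unique point $r_L(p)\in L$, the first point of $L$ from $p$, that lies on $[p,q]$ for every $q\in L$.

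Fix a nonempty $M\subseteq\{3,4,\ldots,\omega\}$. The generalized Wa\.zewski dendrite $W_M$ is the nondegenerate dendrite in which all branching points have order in $M$ and every arc contains branching points of each order $m\in M$. Thus $\B\cap K$ is dense in every nondegenerate subcontinuum $K$. Moreover, each arc $A$ is nowhere dense in $W_M$. Indeed, a nonempty open subset of $W_M$ inside $A$ would contain some $b\in\B$, so it would meet three components of $W_M\setminus\{b\}$, whereas $A$ meets at most two.

Every dendrite has a compatible convex metric \cite{Bing,Moise}, that is, one with $d(p,q)=d(p,z)+d(z,q)$ for all $z\in[p,q]$. We always use such a metric. (For $W_M$ one can simply put $d(p,q)=\sum_n 2^{-n}\nu_n([p,q])$, where $\nu_n$ is a copy of Lebesgue measure on the $n$-th arc with both ends in $\B$.) Let $\cont(X)$ be the space of subcontinua with the Hausdorff metric $h$. For $L\in\cont(X)$ and $\eps\geq0$ put
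$$N_\eps(L)=\{p\in X \ | \ d(p,L)\leq\eps\}.$$
By convexity, $N_\eps(L)$ is a continuum within distance $\eps$ of $L$, and $d(p,r_L(p))=d(p,L)$ for all $p$.

By a \textbf{chain} we mean a subfamily of $\cont(X)$ that is maximal among those linearly ordered by inclusion. By Zorn's lemma, every linearly ordered subfamily is contained in a chain. For nondegenerate $X$, chains are the same as maximal order arcs: each is the image of an embedding $t\mapsto K_t$ of $[0,1]$ in $\cont(X)$ such that $K_0=\{x\}$, $K_1=X$ and $K_s\subsetneq K_t$ for $s<t$ \cite[Section 14]{IN}. The point $x$ is the root. The set $\moa(X)$ of chains is a compact subspace of $\cont(\cont(X))$ \cite[Section 2]{Usp}. Chains $\C,\C'$ are ambiently equivalent if $\C'=\{g(K) \ | \ K\in\C\}$ for some homeomorphism $g$ of $X$.

\section{Generic chains of dendrites}

In this section $X$ is any nondegenerate dendrite. We first show that a nested pair of continua close to a member of a chain can be inserted into a nearby chain.

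\begin{lem}\label{insertion}
Let $K\in\C\in\moa(X)$, and let $P_n\subseteq Q_n$ be subcontinua with $P_n\to K$ and $Q_n\to K$. Then there are chains $\C_n\to\C$ with $P_n,Q_n\in\C_n$.
\end{lem}
\begin{proof}
Put $\eps_n=\max\{h(P_n,K),h(Q_n,K)\}$, and for $L\in\C$ define
$$L_n=\begin{cases}
N_{\eps_n}(L)\cap P_n, & \text{if } L\subseteq K,\\
N_{\eps_n}(L), & \text{if } L\supsetneq K.
\end{cases}$$
In the first case each point of $L$ is within $\eps_n$ of some point of $P_n$, and that point belongs to $L_n$. So in both cases $L_n$ is a continuum with $h(L,L_n)\leq\eps_n$. The sets of the first kind lie in $P_n$, and those of the second kind contain $N_{\eps_n}(K)\supseteq Q_n$. Hence $\{L_n \ | \ L\in\C\}\cup\{P_n,Q_n\}$ is linearly ordered, and we extend it to a chain $\C_n$.

Any cluster point of $(\C_n)$ in $\moa(X)$ contains $L=\lim L_n$ for every $L\in\C$, so it equals $\C$ by maximality. Since $\moa(X)$ is compact, $\C_n\to\C$.
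\end{proof}

\begin{defi}
Let $\OO\subseteq\cont(X)^2$ be open and let $K\in\cont(X)$. We say that $\OO$ is \textbf{possible at} $K$ if every neighborhood of $K$ contains continua $P\subseteq Q$ with $(P,Q)\in\OO$. A chain $\C$ \textbf{realizes} $\OO$ if, whenever $\OO$ is possible at some $K\in\C$, every neighborhood of $K$ contains members $P,Q$ of $\C$ with $(P,Q)\in\OO$.
\end{defi}

\begin{prop}\label{transfer}
Each open set $\OO\subseteq\cont(X)^2$ is realized by comeager many chains.
\end{prop}
\begin{proof}
For $\U$ in a countable base of $\cont(X)$, the set
$$\mathscr{A}_\U=\{\C\in\moa(X) \ | \ (P,Q)\in\OO \text{ for some } P,Q\in\C\cap\U\}$$
is open, so its boundary is nowhere dense. Let $\C$ lie on none of these countably many boundaries. If $\OO$ is possible at $K\in\C\cap\U$, then Lemma \ref{insertion} puts $\C$ in the closure of $\mathscr{A}_\U$, and hence in $\mathscr{A}_\U$. Therefore $\C$ realizes $\OO$.
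\end{proof}

\section{Generic maximal chains of $W_M$}

\subsection{Properties of typical chains}

Given a chain $\C=(K_t)_{t\in[0,1]}$ with root $x$, define its hitting time function by
$$\tau(p)=\min\{t \ | \ p\in K_t\}.$$
Thus $K_t=\{p \ | \ \tau(p)\leq t\}$, and $\tau$ vanishes only at $x$.

\begin{lem}\label{time}
If $\C$ is typical, then:
\begin{enumerate}[label={(\alph*)}]
\item for every $p$, the function $\tau$ maps $[x,p]$ homeomorphically onto $[0,\tau(p)]$;
\item $\tau$ maps $\B$ injectively into $(0,1)$;
\item $\tau^{-1}(1)$ is dense in $W_M$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $q\in(x,p)$, and let $V$ be the component of $W_M\setminus\{q\}$ containing $p$. For $s<\tau(q)$, the continuum $K_s$ contains $x$ and omits $q$, so it misses the open set $V$. Their limit $K_{\tau(q)}$ then misses $V$ too, which gives $\tau(q)<\tau(p)$. Hence $\tau$ increases strictly along every arc leaving $x$.

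Now let $t<\tau(p)$ and write $K_t\cap[x,p]=[x,z]$, where $z\neq p$. Then $K_{\tau(z)}\subseteq K_t$, and these two continua have the same intersection with $[x,p]$. By (iv) they are equal, so $\tau(z)=t$. Thus $\tau$ is an increasing bijection of $[x,p]$ onto $[0,\tau(p)]$, and so a homeomorphism.

(b) Let $b\in\B$. By (i) we have $b\neq x$, so $\tau(b)>0$. By (a), $\tau>\tau(b)$ on each component of $W_M\setminus\{b\}$ not containing $x$. Hence $\tau(b)<1$, and $K_{\tau(b)}$ meets only one component of $W_M\setminus\{b\}$. So $b\in\ep(K_{\tau(b)})$, and injectivity follows from (iii).

(c) By (ii), the complement $\bigcup_{n\geq1} K_{1-1/n}$ of $\tau^{-1}(1)$ is meager.
\end{proof}

\subsection{Generic chains are ambiently equivalent}

Let $\C,\C'$ be typical chains with roots $x,x'$ and hitting time functions $\tau,\tau'$. A \textbf{skeleton} for $\C$ is a finite set $F$ with $x\in F\subseteq\B\cup\{x\}$ that contains all branching points of the tree
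$$T_F=\bigcup_{p\in F}[x,p].$$
We regard $T_F$ as a graph with vertex set $F$, whose edges are the arcs between consecutive vertices. The degree of a vertex $z$ is the number of components of $W_M\setminus\{z\}$ that meet $T_F$. For vertices $p,q,z$, we have $z\in[p,q]$ exactly when the edge path from $p$ to $q$ visits $z$.

\begin{defi}
A \textbf{matching} is a graph isomorphism $f:F\to F'$ from a skeleton for $\C$ to a skeleton for $\C'$ such that $f(x)=x'$ and, for all $p,q\in F$,
$$\ord(f(p))=\ord(p) \qquad\text{and}\qquad \tau(p)<\tau(q)\iff\tau'(f(p))<\tau'(f(q)).$$
Here orders are taken in $W_M$.
\end{defi}

\begin{lem}\label{extension}
If $f:F\to F'$ is a matching and $b\in\B\setminus F$, then $f$ extends to a matching whose domain contains $b$.
\end{lem}
\begin{proof}
Write $p'=f(p)$ for $p\in F$. By Lemma \ref{time}(b), $\tau(b)\notin\tau(F)$ and $\tau'<1$ on $F'$. Since $f$ preserves the order of hitting times, the numbers
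$$s=\max\{\tau'(p') \ | \ p\in F,\ \tau(p)<\tau(b)\},\qquad
t=\min\big(\{\tau'(p') \ | \ p\in F,\ \tau(p)>\tau(b)\}\cup\{1\}\big)$$
satisfy $s<t$. We will choose the image of $b$ by the following rule. Suppose that
\begin{equation}\label{rule}
u\in[x',v],\qquad \tau'(u)\leq s,\qquad \tau'(v)\geq t.
\end{equation}
By Lemma \ref{time}(a), the points of $(u,v)$ with $s<\tau'<t$ form an open arc, and we pick in it a branching point $b'$ with $\ord(b')=\ord(b)$. The assignment $b\mapsto b'$ then respects orders and the comparison of hitting times. It remains to choose $u,v$ so that it also gives an isomorphism of skeletons.

\underline{Case 1: $b\in T_F$.} Then $b$ is interior to an edge $[a,c]$, labeled so that $a\in[x,c]$. As $\tau(a)<\tau(b)<\tau(c)$, the points $u=a'$ and $v=c'$ satisfy \eqref{rule}. Adding $b$ and $b'$ subdivides corresponding edges, so we obtain a matching.

\underline{Case 2: $b\notin T_F$ and $a=r_{T_F}(b)$ is a vertex.} The component of $W_M\setminus\{a\}$ containing $b$ misses $T_F$, so the degree of $a$ is smaller than $\ord(a)$. The vertex $a'$ has the same degree and order, so some component $V$ of $W_M\setminus\{a'\}$ misses $T_{F'}$. By Lemma \ref{time}(c) there is $v\in V$ with $\tau'(v)=1$. Since $x'\notin V$ and $\tau(a)<\tau(b)$, the points $u=a'$ and $v$ satisfy \eqref{rule}. Now $b'\in V$, so adding $b$ and $b'$ attaches new leaves at $a$ and $a'$. Again we obtain a matching.

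If neither case applies, then $a=r_{T_F}(b)$ is interior to an edge and $a\neq b$, so $a\in\B$. We add $a$ by Case 1, which does not change the set $T_F$, and then add $b$ by Case 2.
\end{proof}

\begin{lem}[{cf.\ \cite[Proposition 2.4]{DMW}}]\label{lifting}
Let $f:\B\to\B$ be a bijection such that $z\in[p,q]\iff f(z)\in[f(p),f(q)]$ for all $p,q,z\in\B$. Then $f$ extends to a homeomorphism of $W_M$.
\end{lem}
\begin{proof}
Since $\B$ is dense, it suffices to show that $f$ and $f^{-1}$ are uniformly continuous, and by symmetry we consider only $f$. If it is not, there are $p_n,q_n\in\B$ with $d(p_n,q_n)\to0$, $f(p_n)\to u$ and $f(q_n)\to v\neq u$. Choose distinct $a,b\in\B$ with $f(a),f(b)\in(u,v)$. Components of the complement of a point are open, so $f(a),f(b)\in[f(p_n),f(q_n)]$ for large $n$. Then $a,b\in[p_n,q_n]$ and $d(p_n,q_n)\geq d(a,b)$, a contradiction.
\end{proof}

\begin{theo}[Rosado Silva and Vejnar]\label{main}
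The chains satisfying conditions (i)--(iv) of Definition \ref{typical} form a comeager subset of $\moa(W_M)$, and any two of them are ambiently equivalent.
\end{theo}
\begin{proof}
For each of the four conditions we give countably many open subsets of $\cont(W_M)^2$ and show that a chain $\C$ realizing all of them satisfies the condition. The first assertion then follows from Proposition \ref{transfer}. For (ii) and (iv) we use that the members strictly between $K$ and $L$ form an open subset of $\C$, which gives:
\begin{enumerate}[label={$(\ast)$}]
\item if $\C$ realizes $\OO$, and $\OO$ is possible at some $K'\in\C$ with $K\subsetneq K'\subsetneq L$, where $K,L\in\C$, then there is $(P,Q)\in\OO$ with $K\subseteq P$ and $Q\subseteq L$.
\end{enumerate}

\medskip
\underline{Proof of (i):}
For distinct $a,b\in\B$ take
$$\OO=\{(P,Q) \ | \ P\cap[a,b]=\emptyset\}.$$
Let $x$ be the root of $\C$. As $[a,b]$ is nowhere dense, singletons show that $\OO$ is possible at $\{x\}$. So some member of $\C$ misses $[a,b]$, and $x\notin[a,b]$. A cut point of $W_M$ separates two points of the dense set $\B$, so $x$ is not a cut point. That is, $x$ is an endpoint.

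\medskip
\underline{Proof of (ii):}
For $U$ in a countable base of $W_M$ take
$$\OO=\{(P,Q) \ | \ Q\cap U\not\subseteq P\}.$$
This set is open, since $(P,Q)\in\OO$ exactly when some open $V$ with $\overline V\subseteq U$ satisfies $Q\cap V\neq\emptyset$ and $P\cap\overline V=\emptyset$. It is possible at every continuum $K'$ that meets $U$. Indeed, let $P\subseteq K'$ be the tree spanned by a finite $\eps$-net of $K'$, and let $Q=N_\eps(K')$. Then $P$ is nowhere dense, while $Q\cap U$ has nonempty interior.

Now let $K\subsetneq L$ be members of $\C$. For every basic $U$ meeting $K$, $(\ast)$ gives $L\cap U\not\subseteq K$. So the closed set $K$ has empty interior in $L$.

\medskip
\underline{Proof of (iii):}
For distinct $a,b\in\B$, let $\OO$ consist of the pairs $(P,Q)$ such that $P$ omits one of the points $a,b$ and meets at least two components of the complement of the other. This set is open, and we claim that it is possible at the least member $K$ of $\C$ containing both $a$ and $b$. Given $0<\eps<d(a,b)$, choose $K'\in\C$ with $K'\subsetneq K$ and $h(K',K)\leq\eps$. It omits one of the two points, say $b$. Then
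$$P=K'\cup N_\eps(\{a\})$$
is a continuum within $\eps$ of $K$ that omits $b$ and is a neighborhood of $a$. So $(P,P)\in\OO$, proving the claim.

Hence some $P\in\C$ omits one of $a,b$ and has the other as a cut point. Any member of $\C$ containing both points contains $P$, so it cannot have both as endpoints.

\medskip
\underline{Proof of (iv):}
For $b\in\B$ take
$$\OO=\{(P,Q) \ | \ d(b,Q)<d(b,P)\}.$$
The pairs $(K',N_\eps(K'))$ show that $\OO$ is possible at every continuum $K'$ omitting $b$.

Let $K\subsetneq L$ be members of $\C$, and let $A$ be an arc with $\emptyset\neq K\cap A\neq A$. Pick $p\in K\cap A$ and a branching point $b\in A\setminus K$. The members of $\C$ just above $K$ still omit $b$, so $(\ast)$ gives $d(b,L)<d(b,K)$. Thus the point $r_L(b)\in L$ is not in $K$. It lies on $[b,p]\subseteq A$, and therefore $K\cap A\subsetneq L\cap A$.

\medskip
\underline{Construction of the homeomorphism:}
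Let $\C=(K_t)$ and $\C'=(K'_t)$ be typical, with roots $x,x'$ and hitting time functions $\tau,\tau'$. By (i), the map $x\mapsto x'$ is a matching. The inverse of a matching is a matching from $\C'$ to $\C$. So we can enumerate $\B$ and apply Lemma \ref{extension} alternately in both directions. The union of the resulting matchings restricts to a bijection $f:\B\to\B$ that satisfies the hypothesis of Lemma \ref{lifting} and preserves the order of hitting times. Let $g$ be the homeomorphism extending $f$. For every $b\in\B$ we have
$$g(K_{\tau(b)}\cap\B)=K'_{\tau'(f(b))}\cap\B.$$
Both continua are nondegenerate, so taking closures gives $g(K_{\tau(b)})=K'_{\tau'(f(b))}$. By parts (a) and (c) of Lemma \ref{time}, the sets $\tau(\B)$ and $\tau'(\B)$ are dense in $[0,1]$. Hence the homeomorphism of $\cont(W_M)$ induced by $g$ maps a dense subset of $\C$ onto a dense subset of $\C'$. As chains are closed, it maps $\C$ onto $\C'$.
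\end{proof}

\end{document}
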